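\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fL}{\mathfrak L}
\newcommand{\la}{\lambda}

\title{Eigenvalues and spectral minimal partitions:\\ the sharp constant $9/4$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the eigenvalues $\la_k$ of a Schr\"odinger operator on a manifold or a graph with the minimal energies $\fL_k$ of $k$-partitions. The main results are the inequality $\fL_3-\la_1\le\frac94(\la_3-\la_1)$, which determines the optimal constant in the first nontrivial case of the higher order Cheeger problem in its Dirichlet form, and a sharp bound, valid for every $k$, for the cost of adding one cell to a partition.
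\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sintro}

We consider Schr\"odinger operators on Riemannian manifolds and on graphs. Any $k$ disjoint sets with small ground state energies produce $k$ small eigenvalues. We are interested in the converse: given $k$ small eigenvalues, how much energy must be lost in order to find $k$ disjoint sets? Nothing is lost for $k\le 2$. We determine the exact loss for $k=3$.

\subsection{Definitions and notations}

Our operators are given by quadratic forms
\begin{equation}\label{form}
q(u)=\int_X|\nabla u|^2\,d\sigma+\int_X V u^2\,dm\,,\qquad \|u\|^2=\int_Xu^2\,dm\,,
\end{equation}
on a space $\cQ$ of real functions. The following will be assumed throughout.

\begin{assumption}\label{ass}
The potential $V$ is bounded, and we are in one of two situations.
\begin{itemize}
\item[(a)] $X$ is a connected Riemannian manifold, for instance a closed manifold or a domain of $\R^d$. Both $\sigma$ and $m$ are the volume measure, and $\cQ$ is $H^1_0(X)$ or $H^1(X)$.
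\item[(b)] $X$ is a compact connected metric graph, $\sigma$ is the length measure, $m\neq0$ is a finite positive Borel measure, and $\cQ=H^1(X)$.
\end{itemize}
\end{assumption}

The space $\cQ$ carries the $H^1$ norm. Pointwise relations are understood almost everywhere in case (a), and everywhere in case (b), where the elements of $\cQ$ are continuous. We put $R(u)=q(u)/\|u\|^2$, with $R(u)=+\infty$ if $\|u\|=0$, and
\begin{equation}
\la_k=\inf_{\substack{E\subset\cQ\\ \dim E=k}}\ \sup_{u\in E\setminus\{0\}}R(u)\,.
\end{equation}
When the spectrum is discrete, these are the eigenvalues, counted with multiplicity.

\begin{definition}\label{defL}
Functions $w_1,\dots,w_k\in\cQ$ are \textbf{disjoint} if $w_iw_j=0$ for $i\ne j$. The \textbf{minimal $k$-partition energy} is
\begin{equation}
\fL_k=\inf\Big\{\max_iR(w_i)\;:\;w_1,\dots,w_k\in\cQ\text{ disjoint}\Big\}\,.
\end{equation}
\end{definition}

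\begin{remark}
For the Dirichlet problem in a smooth bounded domain, $\fL_k$ is the infimum, over $k$ disjoint open subsets, of the largest of their ground state energies \cite{CTV}. The survey \cite{BH} describes the minimizing partitions and their relation to nodal domains. We shall use neither their existence nor their regularity.
\end{remark}

We also consider finite graphs.

\begin{definition}\label{defG}
Let $G$ be a finite connected graph with edge weights $\omega_{xy}>0$, vertex masses $m(x)>0$ and a real potential $V$. For functions on the vertices we set
\[
q(u)=\sum_{\{x,y\}}\omega_{xy}\big(u(x)-u(y)\big)^2+\sum_xV(x)u(x)^2m(x)\,,\qquad \|u\|^2=\sum_xu(x)^2m(x)\,,
\]
and define $\la_k(G)$ and $\fL_k(G)$ by the same formulas as above. We denote by $\chi_k$ the smallest constant such that
\begin{equation}\label{chik}
\fL_k(G)\le\chi_k\,\la_k(G)
\end{equation}
for all such graphs with $V=0$ and at least $k$ vertices.
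\end{definition}

The case $V=0$ is that of the irreducible reversible Markov generators on finite sets.

\subsection{Main results}

It is classical that $\chi_2=1$. Miclo \cite{M1} showed that there is no loss on trees, for any $k$. The finiteness of $\chi_k$, which implies the higher order Cheeger inequalities, was conjectured in \cite{M1,DJM}, and Daneshgar, Javadi and Miclo \cite{DJM} proved an inequality of the form \eqref{chik} on weighted cycles.

The conjecture was proved by Lee, Oveis Gharan and Trevisan \cite{LOT}. Their results give $\chi_k=O(k^6)$ and show that $\chi_k$ is unbounded. The extension to general Markov operators is due to Miclo \cite{M2}. For the corresponding inequality on conductances, the optimal order $\sqrt{\log k}$ has recently been obtained by Li \cite{Li}, with an unspecified absolute constant. To our knowledge, the optimal constant $\chi_k$ was not known for any $k\geq3$.

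Our first result settles the case $k=3$.

\begin{theorem}\label{th3}
Under Assumption \ref{ass}, and on every finite connected graph with at least three vertices,
\begin{equation}\label{main3}
\fL_3-\la_1\le\frac94\,(\la_3-\la_1)\,.
\end{equation}
Equality holds on the circle. The constant cannot be lowered for finite graphs, nor for Dirichlet Laplacians of smooth bounded planar domains. In particular,
\[
\chi_3=\frac94\,.
\]
\end{theorem}

Since $\fL_2=\la_2\le\la_3$, inequality \eqref{main3} is the first case of an inequality which holds for any number of cells, always with the same constant.

\begin{theorem}\label{thk}
Under Assumption \ref{ass}, for every $k\ge2$,
\begin{equation}\label{maink}
\fL_{k+1}-\la_1\le\frac94\,\Big(\max(\fL_k,\la_{k+1})-\la_1\Big)\,.
\end{equation}
For every $k\ge2$ there is a metric graph with $\la_1=0$, $\max(\fL_k,\la_{k+1})=1$ and $\fL_{k+1}=9/4$.
\end{theorem}

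In other words, as soon as the spectrum leaves room for one more cell, that cell can be created at the cost of a factor $9/4$. One consequence is that a gap between partition energies forces a lower bound on the next eigenvalue, with no loss depending on $k$.

\begin{corollary}\label{corgap}
Under Assumption \ref{ass}, let $k\geq 2$ and suppose that $\fL_{k+1}-\la_1>\frac94(\fL_k-\la_1)$. Then
\[
\tfrac49\,(\fL_{k+1}-\la_1)\le\la_{k+1}-\la_1\le\fL_{k+1}-\la_1\,.
\]
\end{corollary}

Another consequence concerns eigenfunctions which do not attain Courant's bound.

\begin{corollary}\label{cornodal}
Consider a closed connected manifold, or the Dirichlet problem in a bounded domain. If an eigenfunction associated with $\la_j$ has $k$ nodal domains, where $2\le k<j$, then
\[
\fL_{k+1}-\la_1\le\tfrac94\,(\la_j-\la_1)\,.
\]
\end{corollary}

Our construction also applies to perimeters. For a closed manifold, let
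\[
h_k=\inf\ \max_{1\le i\le k}\frac{\operatorname{Per}(S_i)}{\operatorname{vol}(S_i)}\,,
\]
where the infimum is over $k$ disjoint sets of positive volume and finite perimeter. Cheeger's inequality \cite{Ch} reads $h_2\le2\sqrt{\la_2}$. For three sets we lose less than $16\%$.

\begin{theorem}\label{thCh}
For the Laplacian of a closed connected Riemannian manifold and every $k\ge2$,
\[
h_{k+1}\le\frac4{\sqrt3}\,\sqrt{\max(\fL_k,\la_{k+1})}\,.
\]
In particular, $h_3\le\frac4{\sqrt3}\sqrt{\la_3}$.
\end{theorem}

\begin{remark}
We do not claim that $4/\sqrt3$ is optimal, and we do not determine $\chi_k$ for $k\ge4$. Iteration of \eqref{maink} gives $\chi_k\le(9/4)^{k-2}$ (see Section \ref{sgraphs}), which is of interest only for small $k$.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sprel} collects elementary facts. Section \ref{scell} contains the main construction, which produces $k+1$ disjoint functions from $k$ disjoint functions and one additional function. It is applied in Section \ref{sproof} to the energies, in Section \ref{sgraphs} to finite graphs, and in Section \ref{sCheeger} to perimeters. The statements on optimality are proved in Sections \ref{stheta} and \ref{sannuli}.

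Two ingredients come from earlier work. Test functions obtained by multiplying the length of a vector valued function by a function of its direction are central in \cite{LOT}. Half-integer angular frequencies are familiar from the treatment of odd partitions of cycles and annuli by double coverings \cite{DJM,HH}. The new point is the choice of the polar coordinates, which is made separately in each cell.

\section{Preliminaries: disjoint functions}\label{sprel}

We write $u^\pm=\max(\pm u,0)$ and
\[
Q_\mu(u)=q(u)-\mu\|u\|^2\,.
\]
Thus $R(u)<\mu$ if and only if $Q_\mu(u)<0$. The associated bilinear form is denoted by $Q_\mu(\cdot,\cdot)$. Replacing $V$ by $V-\la_1$ shifts all the $\la_k$ and $\fL_k$ by the same amount. We may therefore assume, when convenient, that
\begin{equation}\label{normal}
\la_1=0\,,\qquad\text{and hence } q\ge0\text{ on }\cQ\,.
\end{equation}

We use the following standard properties of $H^1$ functions.
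\begin{itemize}
\item The gradient of $u\in\cQ$ vanishes $\sigma$-almost everywhere on $\{u=0\}$. Hence disjoint functions are orthogonal for every $Q_\mu$, and $R(|u|)=R(u)$.
\item The map $u\mapsto u^+$ is continuous from $\cQ$ to $\cQ$.
\item If $\Phi:\R^2\to\R$ is Lipschitz, $\Phi(0)=0$ and $x,y\in\cQ$, then $\Phi(x,y)\in\cQ$. If $\Phi$ is $C^1$ outside the origin, the chain rule holds $\sigma$-almost everywhere on $\{(x,y)\ne0\}$.
\end{itemize}

The next lemma is well known. We recall the proof because we do not assume that the spectrum is discrete.

\begin{lemma}\label{lem2}
We have $\la_k\le\fL_k$ for all $k$, and $\fL_2=\la_2$.
\end{lemma}

\begin{proof}
If $w_1,\dots,w_k$ are disjoint and $Q_\mu(w_i)<0$, then $Q_\mu$ is negative definite on their span, which has dimension $k$. This gives the first assertion.

Let $\mu>\la_2$, and let $E\subset\cQ$ be a plane on which $Q_\mu$ is negative definite. The function $u\mapsto Q_\mu(u^+)-Q_\mu(u^-)$ is continuous and odd, so it vanishes at some $u\in E\setminus\{0\}$. Then $Q_\mu(u^+)=Q_\mu(u^-)=\frac12Q_\mu(u)<0$, and $\fL_2<\mu$.
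\end{proof}

The hypothesis on $\la_{k+1}$ enters only through the following lemma.

\begin{lemma}\label{lemv}
Let $\Lambda>\max(\fL_k,\la_{k+1})$. There exist disjoint nonnegative functions $w_1,\dots,w_k\in\cQ$ with $Q_\Lambda(w_i)<0$, and a function $v\in\cQ$, such that for all $s,c\in\R^k$ the functions
\begin{equation}\label{xy}
x=v-\sum_is_iw_i\,,\qquad y=\sum_ic_iw_i
\end{equation}
satisfy
\begin{equation}\label{negxy}
Q_\Lambda(x)+Q_\Lambda(y)<0\,.
\end{equation}
\end{lemma}

\begin{proof}
The $w_i$ exist by the definition of $\fL_k$. Let $E$ be a space of dimension $k+1$ on which $Q_\Lambda$ is negative definite. Choose $v\in E\setminus\{0\}$ satisfying the $k$ linear conditions $Q_\Lambda(v,w_i)=0$. The left hand side of \eqref{negxy} is then $Q_\Lambda(v)+\sum_i(s_i^2+c_i^2)\,Q_\Lambda(w_i)$.
\end{proof}

\section{Construction of an additional cell}\label{scell}

\subsection{Local functionals and profiles}

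\begin{definition}
A \textbf{local functional} is a continuous map $J:\cQ\to\R$ such that $J(-u)=J(u)$, and $J(u+u')=J(u)+J(u')$ whenever $uu'=0$. A set $S\subset X$ is \textbf{good} for $J$ if there is $z\in\cQ$ which vanishes outside $S$ and satisfies $J(z)<0$.
\end{definition}

Each $Q_\mu$ is a local functional. For any local functional, $J(0)=0$ and $J(u)=J(u^+)+J(u^-)$. A set containing a good set is good.

\begin{definition}
A \textbf{profile} is a strictly increasing $C^1$ function $\vartheta:[0,\pi]\to[0,3\pi/2]$ such that $\vartheta(j\pi/3)=j\pi/2$ for $j=0,1,2,3$.
\end{definition}

The main example is $\vartheta(t)=3t/2$. Given a profile, we define two functions on the closed upper half-plane by
\begin{equation}\label{alphabeta}
\alpha(\xi,\eta)=r\cos\vartheta(t)\,,\qquad\beta(\xi,\eta)=r\sin\vartheta(t)\,,
\end{equation}
where $\xi+i\eta=re^{it}$ with $r\geq 0$ and $0\le t\le\pi$. They extend to Lipschitz functions on $\R^2$ which are $C^1$ outside the origin. Let $L>0$ be a common Lipschitz constant.

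The function $\alpha$ changes sign across the ray $t=\pi/3$ and nowhere else, and $\beta$ changes sign across the ray $t=2\pi/3$ and nowhere else. Consequently, for $\eta\ge0$,
\begin{equation}\label{bounds}
\alpha^\pm(\xi,\eta)\le L\Big(\xi-\frac\eta{\sqrt3}\Big)^\pm,\qquad
\beta^\pm(\xi,\eta)\le L\Big(\xi+\frac\eta{\sqrt3}\Big)^\pm.
\end{equation}
On the real axis we have $\alpha(\xi,0)=\xi^+$ and $\beta(\xi,0)=-\xi^-$, so that
\begin{equation}\label{axis}
\alpha^-(\xi,0)=\beta^+(\xi,0)=0\,.
\end{equation}

\subsection{The selection argument}

\begin{proposition}\label{propsel}
Let $J$ be a local functional and $\vartheta$ a profile. Let $w_1,\dots,w_k\in\cQ$ be disjoint and nonnegative, with $J(w_i)<0$, and let $v\in\cQ$. Assume that for all $s\in\R^k$ and $c\in[0,\infty)^k$ the functions $x,y$ of \eqref{xy} satisfy
\begin{equation}\label{hyp}
J\big(\alpha(x,y)\big)+J\big(\beta(x,y)\big)<0\,.
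\end{equation}
Then there are $k+1$ disjoint functions in $\cQ$ on each of which $J$ is negative.
\end{proposition}

The functions $\alpha(x,y)$ and $\beta(x,y)$ each split into $k$ pieces lying in the given cells and one further piece. We shall choose $s$ and $c$ so that $J$ is nonnegative on the $2k$ pieces of the first kind. Then \eqref{hyp} forces $J$ to be negative on one of the two remaining pieces, and this piece will be the new cell.

\begin{proof}
\textbf{Step 1: two thresholds in each cell.}
For $p\in\R$, put
\[
S_i^<(p)=\{w_i>0,\ v<p\,w_i\}\,,\qquad S_i^>(p)=\{w_i>0,\ v>p\,w_i\}\,.
\]
The first family increases with $p$ and the second decreases. Define
\[
p_i=\inf\{p: S_i^<(p)\text{ is good}\}\,,\qquad r_i=\sup\{p: S_i^>(p)\text{ is good}\}\,.
\]
For $p>0$, the function $(w_i-v^+/p)^+$ vanishes outside $S_i^<(p)$. It tends to $w_i$ in $\cQ$ as $p\to+\infty$. Since $J(w_i)<0$, we get $p_i<+\infty$. The functions $(w_i-v^-/p)^+$ show in the same way that $r_i>-\infty$. By monotonicity,
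\begin{equation}\label{good}
S_i^<(p)\text{ is good for }p>p_i\,,\qquad S_i^>(p)\text{ is good for }p<r_i\,.
\end{equation}

\medskip\noindent
\textbf{Step 2: choice of the parameters.}
If $r_i<p_i$, both numbers are finite, and we take
\[
s_i=\frac{p_i+r_i}2\,,\qquad c_i=\frac{\sqrt3}2\,(p_i-r_i)\,.
\]
If $p_i\le r_i$, we take $c_i=0$ and any real number $s_i$ with $p_i\le s_i\le r_i$. Put
\[
\tilde p_i=s_i+\frac{c_i}{\sqrt3}\,,\qquad\tilde r_i=s_i-\frac{c_i}{\sqrt3}\,.
\]
In both cases $\tilde p_i\ge p_i$ and $\tilde r_i\le r_i$, with equalities when $c_i>0$.

Let $a=\alpha(x,y)$ and $b=\beta(x,y)$. On $\{w_i>0\}$ we have $x=v-s_iw_i$ and $y=c_iw_i$. Hence \eqref{bounds} becomes
\begin{equation}\label{cellbounds}
a^\pm\le L\,(v-\tilde p_iw_i)^\pm\,,\qquad b^\pm\le L\,(v-\tilde r_iw_i)^\pm\qquad\text{on }\{w_i>0\}\,.
\end{equation}
Introduce the following elements of $\cQ$:
\[
a_i=\alpha^-(v-s_iw_i,\,c_iw_i)\,,\qquad b_i=\beta^+(v-s_iw_i,\,c_iw_i)\,.
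\]
By \eqref{axis}, they vanish where $w_i=0$, and $a^-$ and $b^+$ vanish where all the $w_i$ vanish. Therefore $a^-=\sum_ia_i$ and $b^+=\sum_ib_i$, and each of these sums has disjoint terms. Assumption \eqref{hyp} now reads
\begin{equation}\label{split}
J(a^+)+J(b^-)+\sum_i\big(J(a_i)+J(b_i)\big)<0\,.
\end{equation}

\medskip\noindent
\textbf{Step 3: $J(a_i)\ge0$ and $J(b_i)\ge0$.}
If $c_i=0$, then $a_i=b_i=0$ by \eqref{axis}. Assume that $c_i>0$, and let $\delta>0$. At a point where $a_i>\delta w_i$ we have $w_i>0$ and, by \eqref{cellbounds},
\[
L\,(p_iw_i-v)>\delta w_i\,.
\]
Thus $(a_i-\delta w_i)^+$ vanishes outside $S_i^<(p_i-\delta/L)$. This set is not good, by the definition of $p_i$. So $J\big((a_i-\delta w_i)^+\big)\ge0$, and letting $\delta\to0$ gives $J(a_i)\ge0$.

In the same way, $(b_i-\delta w_i)^+$ vanishes outside $S_i^>(r_i+\delta/L)$, which is not good. Hence $J(b_i)\ge0$.

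\medskip\noindent
\textbf{Step 4: conclusion.}
By \eqref{split} and Step 3, either $J(a^+)<0$ or $J(b^-)<0$. Put $W=\sum_iw_i$.

Suppose that $J(a^+)<0$. For $\delta>0$ small enough, the function $z_0=(a^+-\delta W)^+$ satisfies $J(z_0)<0$. At a point where $z_0>0$ and $w_i>0$, \eqref{cellbounds} gives $v>(\tilde p_i+\delta/L)\,w_i$. Hence $z_0$ vanishes on each of the sets
\[
S_i^<(\tilde p_i+\delta/L)\,,\qquad i=1,\dots,k\,.
\]
These sets are pairwise disjoint, and they are good by \eqref{good}. Choose $z_i$ vanishing outside the $i$-th set, with $J(z_i)<0$. Then $z_0,z_1,\dots,z_k$ are the required functions.

Suppose that $J(b^-)<0$. We take $z_0=(b^--\delta W)^+$ with $\delta>0$ small. By \eqref{cellbounds}, it vanishes on the pairwise disjoint sets $S_i^>(\tilde r_i-\delta/L)$. These are good by \eqref{good}, and we conclude as before.
\end{proof}

\section{Opening the angle: proof of the inequalities}\label{sproof}

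It remains to verify \eqref{hyp}. Let $x,y\in\cQ$ with $y\ge0$, and put $\rho=\sqrt{x^2+y^2}\in\cQ$. On $\{\rho>0\}$, let $\theta\in[0,\pi]$ be the polar angle of $(x,y)$, and set
\[
A=\nabla\rho=\frac{x\nabla x+y\nabla y}\rho\,,\qquad B=\frac{x\nabla y-y\nabla x}\rho\,.
\]
Then
\begin{equation}\label{polar}
|A|^2+|B|^2=|\nabla x|^2+|\nabla y|^2\,.
\end{equation}
For $a=\alpha(x,y)$ and $b=\beta(x,y)$, the chain rule gives
\begin{equation}\label{chain}
\nabla a=(\cos\vartheta)\,A-(\vartheta'\sin\vartheta)\,B\,,\qquad
\nabla b=(\sin\vartheta)\,A+(\vartheta'\cos\vartheta)\,B\,,
\end{equation}
where $\vartheta$ and $\vartheta'$ are evaluated at $\theta$. On $\{\rho=0\}$ the gradients of $x,y,\rho,a,b$ vanish almost everywhere, and we put $A=B=0$ there.

\begin{lemma}\label{lemid}
For the profile $\vartheta(t)=3t/2$,
\[
q(a)+q(b)=\frac94\big(q(x)+q(y)\big)-\frac54\,q(\rho)\,.
\]
\end{lemma}

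\begin{proof}
By \eqref{chain} and \eqref{polar},
\[
|\nabla a|^2+|\nabla b|^2=|A|^2+\frac94|B|^2=\frac94\big(|\nabla x|^2+|\nabla y|^2\big)-\frac54|\nabla\rho|^2\,.
\]
Since $a^2+b^2=x^2+y^2=\rho^2$, the potential terms satisfy the same relation.
\end{proof}

\begin{proof}[Proof of \eqref{maink}]
We assume \eqref{normal}. We may also assume that the right hand side of \eqref{maink} is finite. Let $\Lambda>\max(\fL_k,\la_{k+1})\ge0$ and $\mu=\frac94\Lambda$, and take $w_1,\dots,w_k,v$ from Lemma \ref{lemv}. We have $Q_\mu(w_i)\le Q_\Lambda(w_i)<0$. For $s\in\R^k$ and $c\in[0,\infty)^k$, Lemma \ref{lemid} gives
\[
Q_\mu(a)+Q_\mu(b)=\frac94\big(Q_\Lambda(x)+Q_\Lambda(y)\big)-\frac54\,q(\rho)\,.
\]
This is negative, by \eqref{negxy} and because $q(\rho)\ge0$. Proposition \ref{propsel}, applied with $J=Q_\mu$, shows that $\fL_{k+1}<\frac94\Lambda$. We now let $\Lambda$ decrease to $\max(\fL_k,\la_{k+1})$.
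\end{proof}

Under Assumption \ref{ass}, inequality \eqref{main3} follows by taking $k=2$ and using Lemma \ref{lem2}.

\begin{proof}[Proof of Corollaries \ref{corgap} and \ref{cornodal}]
Under the hypothesis of Corollary \ref{corgap}, the maximum in \eqref{maink} cannot be $\fL_k$. It is therefore $\la_{k+1}$, which gives the first inequality. The second is Lemma \ref{lem2}.

In Corollary \ref{cornodal}, the restrictions of the eigenfunction to its nodal domains are disjoint elements of $\cQ$ with Rayleigh quotient $\la_j$. Hence $\fL_k\le\la_j$. Since $k<j$, we also have $\la_{k+1}\le\la_j$, and \eqref{maink} applies.
\end{proof}

\section{Finite graphs}\label{sgraphs}

On a finite graph, disjoint functions supported on neighbouring vertices are not orthogonal for $q$. We therefore pass to a metric graph.

Let $G$ be as in Definition \ref{defG}. Let $\widetilde G$ be obtained by replacing each edge $\{x,y\}$ by a segment of length $1/\omega_{xy}$. We keep the measure $m$ and the potential on the vertices, so that $\widetilde G$ satisfies Assumption \ref{ass}(b).

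\begin{lemma}\label{lemcable}
If $G$ has at least $k$ vertices, then
\[
\la_1(\widetilde G)=\la_1(G)\,,\qquad\la_k(\widetilde G)\le\la_k(G)\,,\qquad\fL_k(G)\le\fL_k(\widetilde G)\,.
\]
\end{lemma}

\begin{proof}
For $u\in H^1(\widetilde G)$, the Cauchy--Schwarz inequality gives
\[
\omega_{xy}\big(u(x)-u(y)\big)^2\le\int_{[x,y]}|u'|^2\,,
\]
with equality if $u$ is affine on the segment. Thus affine interpolation preserves $q$ and $\|\cdot\|$, which gives $\la_j(\widetilde G)\le\la_j(G)$ for $j\le k$. Restriction to the vertices preserves $\|\cdot\|$ and disjointness, and does not increase $q$. This gives $\la_1(G)\le\la_1(\widetilde G)$ and $\fL_k(G)\le\fL_k(\widetilde G)$.
\end{proof}

Applying \eqref{main3} on $\widetilde G$ and then Lemma \ref{lemcable}, we obtain \eqref{main3} on $G$. In particular $\chi_3\le9/4$.

\begin{remark}
By induction from Lemma \ref{lem2} and \eqref{maink}, we have
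\[
\fL_k-\la_1\le(9/4)^{k-2}(\la_k-\la_1)\qquad(k\ge2)
\]
under Assumption \ref{ass}. By Lemma \ref{lemcable}, the same holds on finite graphs.
\end{remark}

\section{Isoperimetric constants}\label{sCheeger}

In this section we prove Theorem \ref{thCh}. Here $X$ is a closed manifold and $V=0$. We need a different profile.

\begin{lemma}\label{lemprofile}
For every $C>2/\sqrt3$ there is a profile such that
\begin{equation}\label{profile}
\cos^22\vartheta+\vartheta'^{\,2}\sin^22\vartheta\le C^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $f(\tau)=|\sin2\tau|\,(C^2-\cos^22\tau)^{-1/2}$ is continuous and $\pi/2$-periodic, and
\[
\int_0^{\pi/2}f(\tau)\,d\tau=\arcsin\frac1C<\frac\pi3\,.
\]
Choose $\varepsilon>0$ so that $\int_0^{\pi/2}(f+\varepsilon)=\pi/3$. Let $\vartheta$ be the inverse of the map $\tau\mapsto\int_0^\tau(f+\varepsilon)$ on $[0,3\pi/2]$. It is a profile. Moreover $\vartheta' f(\vartheta)\le1$, which is \eqref{profile}.
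\end{proof}

\begin{lemma}\label{lemL1}
For such a profile, and with the notations of Section \ref{sproof},
\[
|\nabla(a^2)|+|\nabla(b^2)|\le2C\rho\,\sqrt{|\nabla x|^2+|\nabla y|^2}\qquad\text{almost everywhere}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=\cos2\vartheta$, $\gamma=-\vartheta'\sin2\vartheta$ and $D=\kappa A+\gamma B$. By \eqref{chain},
\[
\nabla(a^2)=\rho\,(A+D)\,,\qquad\nabla(b^2)=\rho\,(A-D)\,.
\]
At a given point, choose unit vectors $e_\pm$ with $|A\pm D|=(A\pm D)\cdot e_\pm$. The vectors $n=(e_++e_-)/2$ and $n'=(e_+-e_-)/2$ are orthogonal, and $|n|^2+|n'|^2=1$. Hence
\begin{align*}
|A+D|+|A-D|&=2A\cdot(n+\kappa n')+2\gamma\,B\cdot n'\\
&\le2\sqrt{|A|^2+|B|^2}\;\sqrt{|n|^2+(\kappa^2+\gamma^2)|n'|^2}\,.
\end{align*}
The last square root is at most $C$, by \eqref{profile} and because $C>1$. We conclude with \eqref{polar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thCh}]
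Let $\Lambda>\max(\fL_k,\la_{k+1})$, let $C>2/\sqrt3$, and put $h=2C\sqrt\Lambda$. The map $u\mapsto u^2$ is continuous from $H^1$ to $W^{1,1}$, so that
\[
J(u)=\int_X|\nabla(u^2)|\,d\sigma-h\,\|u\|^2
\]
is a local functional. Take $w_1,\dots,w_k,v$ from Lemma \ref{lemv}. Then
\[
J(w_i)\le2\|w_i\|\sqrt{q(w_i)}-h\|w_i\|^2<0\,.
\]
For $s\in\R^k$ and $c\in[0,\infty)^k$, inequality \eqref{negxy} reads $q(x)+q(y)<\Lambda\|\rho\|^2$. With the profile of Lemma \ref{lemprofile}, Lemma \ref{lemL1} and the Cauchy--Schwarz inequality give
\[
J(a)+J(b)\le2C\|\rho\|\sqrt{q(x)+q(y)}-h\|\rho\|^2<0\,.
\]
Proposition \ref{propsel} provides disjoint functions $z_0,\dots,z_k$ with $J(z_i)<0$. By the coarea formula,
\[
J(z_i)=\int_0^\infty\Big(\operatorname{Per}\{z_i^2>t\}-h\operatorname{vol}\{z_i^2>t\}\Big)\,dt\,.
\]
So for each $i$ there is $t>0$ for which the integrand is negative. The corresponding $k+1$ sets are disjoint, and $h_{k+1}\le h$. We let $\Lambda$ and $C$ decrease to their lower bounds. The last assertion follows from Lemma \ref{lem2}.
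\end{proof}

\section{Example 1: the case of the theta graphs}\label{stheta}

For $k\ge2$, let $\Theta_k$ be the metric graph with two vertices joined by $k$ edges of length $\pi$. We take $m=\sigma$ and $V=0$, so that $\la_1=0$. Note that $\Theta_2$ is the circle of length $2\pi$. The following proposition completes the proof of Theorem \ref{thk}.

\begin{proposition}\label{proptheta}
On $\Theta_k$ we have $\max(\fL_k,\la_{k+1})=1$ and $\fL_{k+1}=9/4$.
\end{proposition}

\begin{proof}
Parametrize all the edges by $t\in[0,\pi]$, starting from the same vertex. Let $w_i$ be $\sin t$ on the $i$-th edge and $0$ elsewhere, and let $v=\cos t$ on every edge. The form $Q_1$ vanishes identically on the span of these $k+1$ functions. Hence $\max(\fL_k,\la_{k+1})\le1$. In view of \eqref{maink}, it suffices to show that $\fL_{k+1}\ge9/4$.

Suppose that there are $k+1$ disjoint functions on which $Q=Q_{9/4}$ is negative. We use two one-dimensional facts. The contribution of an interval $I$ to $Q(u)$ is nonnegative
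\begin{itemize}
\item[(i)] if $u$ vanishes at both ends of $I$ and $|I|\le2\pi/3$;
\item[(ii)] if $u$ vanishes at one end of $I$ and $|I|\le\pi/3$.
\end{itemize}
By (i), each of our functions which vanishes at both vertices is nonzero on an open subinterval of some edge, of length greater than $2\pi/3$. We say that it \emph{occupies} this edge. An edge is occupied by at most one function. Every other function vanishes on this subinterval. By (ii), the edge then gives a nonnegative contribution to its value of $Q$.

At most two of the functions are nonzero at a vertex, so at least $k-1$ of them vanish at both vertices. If $k$ of them do, they occupy all the edges. Then $Q$ is nonnegative on the remaining function, which is a contradiction.

Otherwise $k-1$ functions occupy $k-1$ distinct edges, and two functions $u,u'$ remain. Let $\Gamma$ be the circle formed by one of these edges and the last edge. The other $k-2$ edges contribute nonnegatively to $Q(u)$ and $Q(u')$, so the contribution of $\Gamma$ is negative for both. Both functions vanish somewhere on $\Gamma$. By (i), each is nonzero on an arc of $\Gamma$ of length greater than $2\pi/3$. Together with the occupied subinterval, we get three disjoint arcs of length greater than $2\pi/3$ in a circle of length $2\pi$, which is impossible.
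\end{proof}

On the circle $\la_3=1$ and $\fL_3=9/4$, so equality holds in \eqref{main3}.

\section{Example 2: cycles and thin annuli}\label{sannuli}

It remains to prove that the constant in Theorem \ref{th3} is optimal for finite graphs and for planar domains.

\begin{proposition}
Let $C_{3n}$ be the cycle with $3n$ vertices, unit weights and masses, and $V=0$. Then
\[
\lim_{n\to\infty}\frac{\fL_3(C_{3n})}{\la_3(C_{3n})}=\frac94\,.
\]
\end{proposition}

\begin{proof}
We have $\la_3=2-2\cos(2\pi/3n)$. Among three nonzero disjoint functions, one is supported on at most $n$ vertices. Its support is a union of mutually nonadjacent paths, each with at most $n$ vertices. Its Rayleigh quotient is therefore at least $2-2\cos\big(\pi/(n+1)\big)$. The quotient of this number by $\la_3$ tends to $9/4$, and \eqref{main3} gives the upper bound.
\end{proof}

This proves that $\chi_3=9/4$.

\begin{proposition}
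For the Dirichlet Laplacian in the annulus $\{1<r<1+\varepsilon\}\subset\R^2$,
\[
\lim_{\varepsilon\to0}\frac{\fL_3-\la_1}{\la_3-\la_1}=\frac94\,.
\]
\end{proposition}

\begin{proof}
We use polar coordinates $(r,t)$. Let $\varphi(r)>0$ be the ground state, normalized by $\int\varphi^2\,r\,dr=1$. The test space spanned by $\varphi$, $\varphi\cos t$ and $\varphi\sin t$ shows that $\la_3-\la_1\le1$. By \eqref{main3}, it is then enough to prove that
\[
\ell:=\liminf_{\varepsilon\to0}\,(\fL_3-\la_1)\ge\frac94\,,
\]
and we know that $\ell$ is finite.

The radial operator is unitarily equivalent to $-d^2/dr^2-1/(4r^2)$ on $(1,1+\varepsilon)$, with Dirichlet conditions. The difference $g_\varepsilon$ of its first two eigenvalues is thus at least $3\pi^2\varepsilon^{-2}-1/4$. For $w\in\cQ$, write
\[
w=\varphi(r)\,z(t)+w^\perp\,,\qquad z(t)=\int w(r,t)\,\varphi(r)\,r\,dr\,.
\]
We estimate the radial part of the energy for each fixed $t$, and apply Bessel's inequality to the angular part. This gives
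\begin{equation}\label{thin}
q(w)-\la_1\|w\|^2\ge g_\varepsilon\|w^\perp\|^2+(1+\varepsilon)^{-2}\int_0^{2\pi}z'(t)^2\,dt\,.
\end{equation}

Along a suitable sequence $\varepsilon\to0$, choose disjoint nonnegative functions $w_1,w_2,w_3$ of norm one with $q(w_i)-\la_1\le\ell+o(1)$. By \eqref{thin}, $\|w_i^\perp\|\to0$ and the associated $z_i$ are bounded in $H^1$ of the circle. Since the $w_i$ are orthonormal, $\int z_iz_j\,dt\to\delta_{ij}$.

After extraction of a subsequence, the $z_i$ converge weakly in $H^1$ and uniformly. The limits are nonnegative and orthonormal, hence disjoint. By \eqref{thin} their Rayleigh quotients are at most $\ell$. Proposition \ref{proptheta} with $k=2$ gives $\ell\ge9/4$.
\end{proof}

The proof of Theorem \ref{th3} is now complete.

\end{document}
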